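\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boD}{\mathcal{D}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\boP}{\mathcal{P}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[Thm]{Remark}

\title[Stable minimal hypersurfaces in homogeneous spaces]{Stable minimal hypersurfaces in homogeneous spaces of nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete, two-sided, stable minimal hypersurface immersed in a homogeneous manifold of nonnegative sectional curvature and dimension at most $7$ is totally geodesic. The bound on the dimension is optimal.
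\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a minimal hypersurface of a Riemannian manifold $X$, with unit normal $\nu$ and second fundamental form $A$. It is stable if
\[
\int_M|\nabla\psi|^2\ge\int_MV\psi^2,\qquad V=|A|^2+\ric_X(\nu,\nu),
\]
for every compactly supported function $\psi$. The stable Bernstein problem in a nonnegatively curved space $X$ is to decide whether $V$ has to vanish when $M$ is complete. We solve it for all homogeneous spaces of dimension at most $7$.

\begin{Thm}\label{th:main}
Let $X$ be a homogeneous Riemannian manifold with $\sec\ge0$ and $\dim X\le7$. Then every immersed, complete, connected, two-sided, stable minimal hypersurface of $X$ is totally geodesic and satisfies $\ric_X(\nu,\nu)=0$.
\end{Thm}

Neither properness nor any volume growth is assumed. The statement is false in $\R^8$ \cite{BoGiGi,HaSi}. Without homogeneity, it is already false in dimension $4$ \cite{HoWa4}.

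The case $X=\R^3$ is due to do Carmo and Peng \cite{DoPe}, Fischer-Colbrie and Schoen \cite{FCSc} and Pogorelov \cite{Pog}. The spaces $\R^4$, $\R^5$, $\R^6$ and $\R^7$ were treated respectively by Chodosh and Li \cite{ChLi4,ChLiA}, by Chodosh, Li, Minter and Stryker \cite{ChLiMiSt}, by Mazet \cite{Maz} and by Hong, Li and Wang \cite{HoLiWa}. We use these Euclidean theorems.

In curved spaces, Catino, Mastrolia and Roncoroni \cite{CaMaRo} proved non-existence when $\sec\ge0$, $\ric\ge1$ and $\dim X\le6$. When $\sec\ge0$ and the scalar curvature is uniformly positive, $V$ vanishes in dimension $4$, by work of Chodosh, Li and Stryker \cite{ChLiSt} and Hong and Wang \cite{HoWa4}, and in dimension $5$, by work of Hong and Wang \cite{HoWa5}; see also Hong and Yan \cite{HoYa}. In \cite{HoWa5}, rigidity comes from the parabolicity of $M$. This mechanism is lost in dimension $6$: the hypersurface $\S^2\times\R^3$ of $\S^2\times\R^4$ is not parabolic, and rigidity fails in $\S^2\times Y$ for some positively curved metric $Y$ on $\R^4$ \cite[Example~1.3]{HoWa5}. Theorem~\ref{th:main} covers spaces such as $\S^2\times\R^4$, $\S^2\times\R^5$, $\S^3\times\R^4$ and $\mathbb{CP}^2\times\R^3$. It follows from the next result, in which $N$ need not have any symmetry.

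\begin{Thm}\label{th:product}
Let $N$ be a closed connected manifold with $\sec\ge0$ and $\ric>0$, and assume $\dim N+k\le7$. Then the image of a complete, connected, two-sided, stable minimal hypersurface $M\looparrowright N\times\R^k$ is the product of $N$ with an affine hyperplane.
\end{Thm}

We do not know whether the hypothesis $\ric>0$ can be dropped if one only asks that $M$ be totally geodesic.

Let us describe the proof. The component of $\nu$ along $N$ satisfies an elliptic system which forces it to vanish once $M$ is exhausted by domains whose boundary components have polynomially bounded volume. For $k=4,5$ we produce such domains by the method of \cite{ChLiA,ChLiMiSt,Maz}: we construct weighted $\mu$-bubbles with a spectral Ricci bound and apply the volume estimate of Antonelli and Xu \cite{AnXu}. For $k\le3$ we use a second $\mu$-bubble inside a limit of the first ones.

Two obstacles appear. First, the inequalities for $\mu$-bubbles see the full dimension of $M$, while only $k-1$ directions are Euclidean. We correct them by the divergence of the $N$-components of the unit normals. This acts as a Lagrange multiplier and removes the directions of $N$ from the computation. Second, this correction is only possible where the prescribed mean curvature is small. We prove that the bubbles stay in that region by slicing repeatedly with weighted minimal hypersurfaces, in the manner of Brendle, Hirsch and Johne \cite{BrHiJo} and Xu \cite{Xu}. The inequalities for these slicings are borderline in dimension $7$, and the curvature of $N$ is used to make them strict.

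\subsection*{Organization}
Section~\ref{sec:prelim} contains notation and general tools. The spectral inequalities on the slices are established in Section~\ref{sec:spectral}. Section~\ref{sec:bubble} controls the mean curvature and the volume of the $\mu$-bubbles. The theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}
Stability is preserved by products with $\R$ and by coverings. So, for Theorem~\ref{th:product}, we may assume that $X=N\times\R^k$ has dimension $7$ and that $M$ and $N$ are simply connected. We have $\ric_N\ge\kappa>0$, $\dim N\ge2$ and $k\le5$. We denote by $\pi$ the parallel projection $TX\to TN$ and by $x$ the coordinate in $\R^k$.

A hypersurface with unit normal $\eta$ has second fundamental form $B=\nabla\eta$ and mean curvature $H=\tr B$. Balls are intrinsic. We write $-\theta\Delta\ge U$ if $\theta\int|\nabla\psi|^2\ge\int U\psi^2$ for all compactly supported $\psi$. On a connected non-compact manifold, this is equivalent to the existence of $w>0$ with $-\theta\Delta w=Uw$ \cite{FCSc}.

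A tensor is called \emph{tame} if it is bounded together with each of its covariant derivatives. Complete two-sided stable minimal hypersurfaces of $\R^{n}$, $n\le7$, are flat \cite{HoLiWa}. So the usual blow-up argument shows that $A$ is bounded, hence tame, and $M$ has bounded geometry. Along any sequence of base points, translates of $M$ subconverge smoothly to a complete two-sided stable minimal immersion in $X$. In bounded geometry, if $U$ is tame then so is $\nabla\log w$, by the Harnack inequality.

We use the following volume estimate.

\begin{Thm}[{\cite[Theorem~1]{AnXu}}]\label{th:AX}
Let $\Sigma^p$ be closed and connected, with $p\ge3$, and let $0<\theta\le\frac{p-1}{p-2}$. If $U$ is smooth, $-\theta\Delta\ge U$ and $U+\ric\ge c>0$, then $\vol(\Sigma)\le(\frac{p-1}c)^{p/2}\vol(\S^p)$.
\end{Thm}

\subsection{The component of the normal along $N$}
Let $Z=\pi\nu$ and $\tau=|Z|^2$, so that $\nabla Z=\pi A$ and $V\ge|A|^2+\kappa\tau$. The Codazzi equation gives $\Delta\nu+V\nu=\ric_X(\nu)$. Hence
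\begin{equation}\label{eq:Z}
\Delta Z+VZ=\ric_X(Z),\qquad \tfrac12\Delta\tau\ge|\nabla Z|^2-V\tau+\kappa\tau.
\end{equation}

\begin{Lem}\label{lem:split}
On any complete, connected, two-sided, stable minimal hypersurface of $X$, suppose that $Z$ and $\nabla Z$ vanish along a piece of hypersurface. Then $Z\equiv0$, $V\equiv0$ and the image is the product of $N$ with a hyperplane.
\end{Lem}

\begin{proof}
Unique continuation \cite{Aro} for \eqref{eq:Z} gives $Z\equiv0$. Then $TN$ is a parallel subbundle of the tangent bundle, and the universal cover is a product immersion $N\times M'$. The factor $M'\looparrowright\R^k$ is complete and minimal. It is stable since $N$ is compact, so it is flat.
\end{proof}

If $M$ is compact, the test function $1$ gives $V\equiv0$. So we assume that $M$ is not compact. Let $u>0$ solve $\Delta u+Vu=0$, and set
\[
\Xi=\tfrac12\nabla\tau-\tau\nabla\log u,\qquad E=|\nabla Z-d\log u\otimes Z|.
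\]
The vector field $\Xi$ is bounded. By \eqref{eq:Z},
\begin{equation}\label{eq:Xi}
\Div\Xi\ge\kappa\tau+E^2,\qquad|\Xi|\le\sqrt\tau\,E.
\end{equation}
Multiplying by $\psi^2$ and integrating, we get, for compactly supported $\psi$,
\begin{equation}\label{eq:cacc}
\kappa\int_M\tau\psi^2\le\int_M\tau|\nabla\psi|^2.
\end{equation}

A set is \emph{$D$-connected} if any two of its points are joined by a finite sequence of its points with steps of length at most $D$.

\begin{Lem}\label{lem:coarse}
If $V\not\equiv0$, there are $v_0,D>0$ such that $\boD=\{V\ge v_0\}$ contains an unbounded $D$-connected subset.
\end{Lem}

\begin{proof}
Choose $v_0\le\kappa/20$ with $\boD\neq\emptyset$. By compactness and Lemma~\ref{lem:split}, $\int_{B_1(z)}\tau\ge c>0$ for all $z\in\boD$. Suppose that a maximal $D$-connected subset $\boD'$ of $\boD$ is bounded, with $D\ge4$. Let $d$ be the distance to $\boD'$ and $n$ the cardinality of a maximal $2$-separated subset of $\boD'$. Then
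\[
\int_{\{d\le1\}}\tau\ge cn,\qquad\vol\{d\le2\}\le Cn,
\]
with constants independent of $D$. On $\{0<d<D\}$ we have $\ric_M\ge-|A|^2\ge-v_0$. So $\Delta d\le5/d+\sqrt\kappa/2$ weakly there, that is, $\Div(d^{-5}e^{-\sqrt\kappa d/2}\nabla d)\le0$. Comparing the fluxes through $\{1\le d\le2\}$ and $\{D-1\le d\le D\}$ gives
\[
\vol\{D-1\le d\le D\}\le CnD^5e^{\sqrt\kappa D/2}.
\]
Now \eqref{eq:cacc} with $\psi=e^{-\sqrt\kappa d/2}\min(1,(D-d)_+)$ yields $n\le CnD^5e^{-\sqrt\kappa D/2}$. This is false for large $D$.
\end{proof}

\subsection{Ends}
A component $\mathcal E$ of the complement of a compact smooth domain is \emph{parabolic} if there are compactly supported functions on $\overline{\mathcal E}$, equal to $1$ on $\partial\mathcal E$, with arbitrarily small energy. The first part of the next lemma is a variant of the argument of Cao, Shen and Zhu \cite{CaShZh}. The treatment of parabolic ends in the second part follows \cite{ChLiSt}.

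\begin{Lem}\label{lem:ends}
Let $P^p$, $p\ge2$, be connected with bounded geometry. Suppose that $-\theta\Delta\ge U$ and $U+\ric\ge0$, where $0<\theta<2$ and $\theta(p-2)<p-1$.
\begin{enumerate}
\item The complement of a compact smooth domain has at most one non-parabolic component.
\item Suppose also that $P$ is simply connected. Let $Y$ be a locally Lipschitz vector field with $\Div Y\ge c|Y|^2$, $c>0$. Then every compact connected smooth domain $\Omega\neq P$ has a boundary component $S$ such that $\int_\Omega\Div Y\le\int_S|Y|$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Otherwise there is a non-constant harmonic function $f:P\to(0,1)$ of finite energy \cite{LiTa}. It is the limit, locally uniformly and in energy, of functions $f_i$ which take only the values $0$ and $1$ outside compact sets. The Cheng--Yau estimate gives $|\nabla f|\le C\min(f,1-f)$. By the Bochner formula and the refined Kato inequality, $F=|\nabla f|^{1/\theta}$ satisfies weakly
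\[
F\Delta F\ge-\frac U\theta F^2+c'|\nabla F|^2,\qquad c'=1-\theta\,\frac{p-2}{p-1}>0.
\]
Testing $-\theta\Delta\ge U$ with $F\psi$ gives $c'\int\psi^2|\nabla F|^2\le\int F^2|\nabla\psi|^2$.

If $\zeta\in C_c^\infty(0,1)$, the functions $\zeta(f_i)$ have compact support. So we may take $\psi=\zeta(f)$, and we also have $\int\zeta'(f)|\nabla f|^2=0$. The latter identity means that the image of the measure $|\nabla f|^2d\vol$ under $f$ is a multiple of the Lebesgue measure. Therefore
\[
\int_P\zeta(f)^2|\nabla F|^2\le C\int_0^1\min(t,1-t)^{2/\theta}\zeta'(t)^2dt.
\]
Since $2/\theta>1$, we can let $\zeta$ tend to $1$ while the right-hand side tends to $0$. So $|\nabla f|$ is constant, which contradicts finite energy and infinite volume.

(2) Since $P$ is simply connected, each component of $P\setminus\Omega$ has connected boundary. All of them are parabolic, except perhaps one, $\mathcal E$. Integrate $\Div(\psi^2Y)$ over $P\setminus\mathcal E$, where $\psi$ has compact support and equals $1$ on $\Omega$. This gives
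\[
\int_\Omega\Div Y\le\int_{\partial\mathcal E}|Y|+\frac1c\int_{P\setminus\mathcal E}|\nabla\psi|^2,
\]
and the last term can be made arbitrarily small.
\end{proof}

\subsection{$\mu$-bubbles}
Let $P$ be complete, non-compact and of dimension at most $6$. Let $w>0$ solve $-\theta\Delta w=Uw$ with $0<\theta<2$, let $\rho$ be a smooth function and set $\phi=\theta\log w+\rho$. Consider
\[
\boA(\Omega)=\int_{\partial^*\Omega}e^\phi-\int(\mathbf 1_\Omega-\mathbf 1_{\Omega_0})he^\phi,
\]
where $\Omega_0$ is a reference domain. We fix a decreasing diffeomorphism $\chi:(0,\Lambda)\to\R$ with $\chi'=-(1+\chi^2)^{3/4}$; notice that $\Lambda<\infty$. Let $v$ be a smooth exhaustion function which is negative somewhere. After adding an arbitrarily small constant, which we do tacitly, $0$ and $\Lambda$ are regular values of $v$. If $h$ is the product of $\chi(v)$ with a smooth positive function on $P$, then $\boA$ has a smooth minimizer among the sets with $\{v\le0\}\subset\Omega\Subset\{v<\Lambda\}$; see \cite{Gro,Zhu,ChLiS}. We call it a \emph{$\mu$-bubble}.

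We set
\[
\widehat\theta=\frac4{4-\theta},\qquad T_\theta(H,h)=\frac1\theta(h-H)^2+H(h-H).
\]
For $\rho=0$, the following computation is the one in \cite[Section~4.2]{Maz}.

\begin{Prop}\label{prop:second}
Let $\Sigma$ be a two-sided hypersurface, compact or not, which is critical and stable for $\boA$. Then, on $\Sigma$,
\begin{equation}\label{eq:second}
\begin{split}
-\widehat\theta\Delta\ge{}&U+|B|^2+\ric_P(\eta,\eta)+T_\theta(H,h-\partial_\eta\rho)+\partial_\eta h\\
&-\nabla^2_P\rho(\eta,\eta)-\Big(1-\frac{\widehat\theta}2\Big)\Delta_\Sigma\rho-\frac{\widehat\theta}4|\nabla^\Sigma\rho|^2.
\end{split}
\end{equation}
\end{Prop}

\begin{proof}
Let $y=\partial_\eta\log w$ and $Y=\nabla^\Sigma\log w$. The first variation gives $H+\theta y=h-\partial_\eta\rho$, so the term $T_\theta$ in \eqref{eq:second} equals $\theta y^2+\theta Hy$. The second variation gives
\[
\int_\Sigma e^\phi|\nabla f|^2\ge\int_\Sigma e^\phi f^2\big(|B|^2+\ric_P(\eta,\eta)-\nabla_P^2\phi(\eta,\eta)+\partial_\eta h\big),
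\]
and we have
\[
-\theta\nabla_P^2\log w(\eta,\eta)=U+\theta y^2+\theta Hy+\theta|Y|^2+\theta\Div_\Sigma Y.
\]
Take $f=e^{-\phi/2}\psi$, put $Y_\pm=\nabla\psi\pm\frac12\psi\nabla^\Sigma\rho$ and move the terms containing $Y$ to the left. After an integration by parts, the integrand on the left is
\[
|Y_-|^2+\theta\psi\langle Y,Y_+\rangle-\Big(\theta-\frac{\theta^2}4\Big)\psi^2|Y|^2\le|Y_-|^2+(\widehat\theta-1)|Y_+|^2.
\]
Expanding and integrating $\psi\langle\nabla\psi,\nabla^\Sigma\rho\rangle$ by parts gives \eqref{eq:second}.
\end{proof}

We use freely the compactness, density and regularity theorems for minimizers of such functionals \cite{Mag,Sim}. In our dimensions, they give uniform local bounds on $B$ and its derivatives, and smooth subconvergence, wherever the metric, $\nabla\phi$ and $h$ are uniformly tame.

\section{Spectral lower bounds on the slices}\label{sec:spectral}

\subsection{Algebraic inequalities}
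For a symmetric $p\times p$ matrix $B$ with trace $H$ and for $0\le j\le p$, let
\[
G_j(B)=\sum_{i\le j}\ \sum_{l>i}(B_{ii}B_{ll}-B_{il}^2).
\]
This depends only on the first $j$ vectors of the basis. We have $G_0=0$ and $G_p=G_{p-1}$. Inequalities of the following kind appear in \cite{BrHiJo,Xu}.

\begin{Lem}\label{lem:algebra}
\begin{enumerate}
\item If $p\le5$, then $|B|^2+G_j(B)\ge c_pH^2$, with $c_5=0$, $c_4=\frac14$, $c_3=\frac13$ and $c_2=c_1=\frac12$. The inequality is strict if $H=0$ and $B\ne0$.
\item If $p=6$ and $H=0$, then $|B|^2+G_j(B)\ge0$. If equality holds, $B$ is zero or invertible.
\end{enumerate}
\end{Lem}

\begin{proof}
The case $j=0$ is clear. For $1\le j\le p-1$, let $\alpha=B_{11}+\dots+B_{jj}$ and $\alpha'=H-\alpha$. The Cauchy--Schwarz inequality on each of the two diagonal blocks gives
\begin{equation}\label{eq:blocks}
|B|^2+G_j(B)\ge\frac{H^2}2+\frac{\alpha^2}{2j}+\Big(\frac1{p-j}-\frac12\Big)\alpha'^2.
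\end{equation}
Equality holds only if $B$ is diagonal and scalar on each block. This proves (1) when $p-j\le2$. For $(p,j)=(4,1)$, $(5,1)$ and $(5,2)$, the right-hand side is respectively
\[
\tfrac14H^2+\tfrac1{12}(3\alpha+\alpha')^2,\qquad\tfrac14(2\alpha+\alpha')^2,\qquad\tfrac1{12}(3\alpha+2\alpha')^2,
\]
which completes (1). If $p=6$ and $H=0$, it equals $\alpha^2$ times $\frac15,0,0,\frac18,\frac35$ for $j=1,\dots,5$. This gives (2).
\end{proof}

The factor $N$ allows us to remove the equality cases in (2), and at the same time to lower the coefficient of the Laplacian.

\begin{Prop}\label{prop:slack}
There is $K\ge2$ such that, for every small $\eps>0$, the following holds. Set
\[
a=1-\frac\eps2,\qquad Q(A)=(1-\eps)|A|^2+K\eps|\pi A|^2,\qquad U_0=Q(A)+\frac12\ric_X(\nu,\nu).
\]
Then $-a\Delta\ge U_0$ on $M$. Moreover $Q(A)+G_j(A)\ge\eps|A|^2$ for all $j$ and every traceless symmetric endomorphism $A$ of a hyperplane of $TX$.
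\end{Prop}

\begin{proof}
Since $\dim N\ge2$, every hyperplane contains a unit vector $e$ of $TN$, and $|\pi A|^2\ge|Ae|^2$. By Lemma~\ref{lem:algebra}(2) and compactness, $|A|^2+G_j(A)+|Ae|^2\ge\frac2K|A|^2$ for some $K\ge2$. Together with $|A|^2+G_j(A)\ge0$, this gives the algebraic assertion when $K\eps\le1$.

Next, integrate \eqref{eq:Z} against $\psi^2$. As $V$ is bounded and $|\nabla\tau|\le C\sqrt\tau$,
\[
\int|\pi A|^2\psi^2\le\int V\tau\psi^2+\int|\nabla\tau||\psi||\nabla\psi|\le\frac1{2K}\int|\nabla\psi|^2+C\int\tau\psi^2.
\]
Add $K\eps$ times this inequality to $1-\eps$ times the stability inequality. The result follows as soon as $CK\eps\le(\frac12-\eps)\kappa$.
\end{proof}

We fix $\eps$ once and for all. One more smallness condition, purely numerical, is imposed on it in the proof of Theorem~\ref{th:bubble}.

\subsection{Slicings}
Let $\theta_i^*=\frac{2(i+1)}{i+2}$, so that $\theta_0^*=1$, $\theta_1^*=\frac43$, $\theta_2^*=\frac32$ and $\widehat{\theta_i^*}=\theta_{i+1}^*$. A \emph{slicing of length} $m$, $0\le m\le5$, consists of
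\begin{itemize}
\item complete, connected, two-sided hypersurfaces $\Sigma_m\looparrowright\dots\looparrowright\Sigma_0\looparrowright X$, with $\Sigma_0$ minimal, unit normals $\eta_i$ and tame second fundamental forms $B_i$ (we keep the notation $\nu=\eta_0$ and $A=B_0$);
\item numbers $\theta_0,\dots,\theta_m$ with $0<\theta_i<\theta_i^*$, real numbers $h_1,\dots,h_m$ and $\delta\ge0$;
\end{itemize}
such that $-\theta_m\Delta\ge U_m$ on $\Sigma_m$, where
\begin{equation}\label{eq:Um}
U_m=\delta+Q(A)+\frac12\ric_X(\nu,\nu)+\sum_{i=1}^m\Big(|B_i|^2+\ric_{\Sigma_{i-1}}(\eta_i,\eta_i)+T_{\theta_{i-1}}(H_i,h_i)\Big).
\end{equation}
By Proposition~\ref{prop:slack}, $M$ is a slicing of length $0$ with $\theta_0=a$ and $\delta=0$. A pointed limit of a slicing, along base points in $\Sigma_m$, is a slicing with the same numbers.

Suppose $\Sigma_m$ is non-compact and let $w>0$ solve $-\theta_m\Delta w=U_mw$. Consider a complete connected two-sided hypersurface of $\Sigma_m$, with tame second fundamental form, which is critical and stable for the weight $w^{\theta_m}$ and a constant $h$. By Proposition~\ref{prop:second}, it \emph{extends} the slicing, with $h_{m+1}=h$ and $\theta_{m+1}=\widehat\theta_m$.

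Let $j\in\{0,1\}$ with $m+j\le5$, and let $e$ be a unit vector tangent to $\Sigma_m$. We use an orthonormal frame $(f_0,\dots,f_6)$ of $TX$ that begins with $\eta_0,\dots,\eta_m,e$. We view $B_i$ as a matrix in the basis $(f_{i+1},\dots,f_6)$ and write
\[
\bB=(B_0,\dots,B_m),\qquad\omega^2=\sum_{i=0}^{m+j}|\pi f_i|^2.
\]
In all algebraic statements, $B_0$ ranges over traceless matrices.

\begin{Prop}\label{prop:gauss}
We have $U_m+j\ric_{\Sigma_m}(e,e)\ge\delta+\frac\kappa4\omega^2+\Phi$, where
\[
\Phi=Q(A)+G_{m+j}(A)+\sum_{i=1}^m\Big(|B_i|^2+G_{m+j-i}(B_i)+T_{\theta_{i-1}}(H_i,h_i)\Big).
\]
This is a quadratic form in $(\bB,h_1,\dots,h_m)$. Its restriction to $\{h_1=\dots=h_m=0\}$ is positive definite, uniformly in the frame.
\end{Prop}

\begin{proof}
Expand the Ricci curvatures by the Gauss equations. The second fundamental forms produce the terms $G$. Since $\sec\ge0$, the curvature of $X$ contributes
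\[
\frac12\ric_X(\nu,\nu)+\sum_{i=1}^{m+j}\sum_{l>i}\sec(f_i,f_l)\ge\frac14\sum_{i=0}^{m+j}\ric_X(f_i,f_i)\ge\frac\kappa4\omega^2.
\]
We have $T_\theta(H,0)=-(1-\frac1\theta)H^2$. For $i=1,\dots,5$, the numbers $1-1/\theta_{i-1}^*$ are $0,\frac14,\frac13,\frac38,\frac25$, so they do not exceed $c_{6-i}$. Since $\theta_{i-1}<\theta^*_{i-1}$, positivity follows from Lemma~\ref{lem:algebra} and Proposition~\ref{prop:slack}.
\end{proof}

The proposition is pointwise, so it also applies when $h_m$ is a function.

\subsection{Removing the directions of $N$}\label{sec:correction}
For $l\le m$, let $\tr_NB_l=\sum_{i>l}\langle\pi B_lf_i,f_i\rangle$. The derivative of $\eta_l$ in $X$ along $f\in T\Sigma_m$ is $B_lf-\sum_{i<l}B_i(f,\eta_l)\eta_i$. Hence the tangential part $(\pi\eta_l)^\top$ satisfies
\[
\Div_{\Sigma_m}(\pi\eta_l)^\top=\tr_NB_l+O(\omega|\bB|),
\]
because every other term contains a factor $\pi\eta_i$ with $i\le m$. So, for a function $\lambda$ and $W=\lambda(\pi\eta_l)^\top$,
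\begin{equation}\label{eq:W}
|W|\le|\lambda|\omega,\qquad\Div W\ge\lambda\tr_NB_l-C\omega\big(|\lambda||\bB|+|\nabla\lambda|\big).
\end{equation}
Such terms can be added to a potential: for any vector field $W$ and $\theta'>\theta$, integration by parts shows that
\begin{equation}\label{eq:addW}
-\theta\Delta\ge U\quad\Longrightarrow\quad-\theta'\Delta\ge U+\Div W-\frac{|W|^2}{\theta'-\theta}.
\end{equation}

When $\omega=0$, we choose the last vectors of the frame to span $TN$. Then $\Phi$ has the same expression in all such frames. Let $B_l^\circ$ be the block of $B_l$ orthogonal to $TN$, which has size $k-1-l$. If $\tr_NB_l=0$, then $\tr B_l^\circ=H_l$ and, for $c\ge\frac12$,
\begin{equation}\label{eq:base}
c|B_l|^2+G_{m+j-l}(B_l)\ge c|B_l^\circ|^2+G_{m+j-l}(B_l^\circ).
\end{equation}
The constraint $\tr_NB_l=0$ will be imposed by means of the following elementary facts.

\begin{rmk}\label{rmk:lagrange}
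Let $\Psi(\bB,z)$ be a quadratic form such that $\Psi(\cdot,0)$ is positive definite.

(a) If $\mathbf t$ is a surjective linear map of $\bB$ to a Euclidean space, the Lagrange multiplier $\lambda(z)$ is linear in $z$ and satisfies
\[
\min_{\bB}\big(\Psi(\bB,z)+\langle\lambda(z),\mathbf t\bB\rangle\big)=\min_{\mathbf t\bB=0}\Psi(\bB,z).
\]

(b) Suppose that such forms $\Psi$, and a number $\omega\ge0$, depend continuously on a parameter in a compact set. If $\Psi$ is positive definite in $(\bB,z)$ whenever $\omega=0$, then
\[
\Psi\ge c(|\bB|^2+|z|^2)-C\omega^2|z|^2
\]
for some $c,C>0$. Indeed, on the unit sphere, $\Psi$ is positive on the compact set $\{\omega|z|=0\}$.
\end{rmk}

\section{The $\mu$-bubble construction}\label{sec:bubble}

The main result of this section is the following.

\begin{Thm}\label{th:bubble}
Assume $k\in\{4,5\}$ and let $o\in M$. For every large $R$ there is a compact smooth domain containing $B_R(o)$ whose boundary components each have volume at most $CR^5$, with $C$ independent of $R$.
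\end{Thm}

In the next two subsections, $k\le5$ is arbitrary.

\subsection{Slicings that do not exist}

\begin{Prop}\label{prop:descent}
\begin{enumerate}
\item There is no slicing with $\delta>0$ and all $h_i=0$.
\item Let $l\in\{1,2\}$ and let $\theta_0,\dots,\theta_l$ be given. There is $h_*>0$ such that no slicing of length $l$ with these exponents has $\delta=0$, $0<h_l\le h_*$ and $h_i=0$ for $i\ne l$.
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose that such a slicing exists. Continue its list of numbers by $\theta_{i+1}=\widehat\theta_i$ and $h_{i+1}=0$. Let $m$ be the largest length of a slicing with these numbers, and fix $\theta'\in(\theta_m,\theta_m^*)$.

\emph{Step 1.} We claim that, for any such slicing and $j\in\{0,1\}$ with $m+j\le5$, there is a smooth function $\boP_j$ on $\Sigma_m$ with
\begin{equation}\label{eq:claim}
-\theta'\Delta\ge\boP_j,\qquad\boP_j+j\ric_{\Sigma_m}\ge c>0.
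\end{equation}
In case (1), take $\boP_j=U_m$ and use Proposition~\ref{prop:gauss}.

In case (2), write $h=h_l$, $\theta=\theta_{l-1}<\frac43$ and $y=(h-H_l)/\theta$. Suppose $\omega=0$ and $\tr_NB_l=0$. The matrix $B_l^\circ$ has size at most $3$, so \eqref{eq:base} and Lemma~\ref{lem:algebra} give
\[
\Phi\ge\tfrac13H_l^2+\theta H_ly+\theta y^2\ge ch^2.
\]
By Remark~\ref{rmk:lagrange}, there is a number $\lambda_j$ such that, in every frame,
\[
\Phi+\lambda_jh\tr_NB_l\ge c(|\bB|^2+h^2)-C\omega^2h^2.
\]
If no frame has $\omega=0$, this holds with $\lambda_j=0$. Let $\boP_j$ be the potential given by \eqref{eq:addW} with $U=U_m$ and $W=\lambda_jh(\pi\eta_l)^\top$. By \eqref{eq:W} and Young's inequality,
\[
\boP_j+j\ric_{\Sigma_m}(e,e)\ge\Big(\frac\kappa4-Ch^2\Big)\omega^2+ch^2.
\]
The constants are algebraic: they do not depend on $h$ or on the hypersurfaces, and there are finitely many possible values of $m$. So \eqref{eq:claim} holds if $h_*$ is small.

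\emph{Step 2.} By the case $j=0$, the bottom of the spectrum of $P=\Sigma_m$ is positive. So $P$ is not compact and $p=\dim P=6-m\ge2$. Passing to a pointed limit at the midpoints of long minimizing segments, we may assume that $P$ contains a line $\gamma$. By bounded geometry, each unbounded component of the complement of a compact domain has infinite volume. It is then non-parabolic, because the spectrum is positive. We have $\theta'<2$ and $\theta'(p-2)<p-1$. So Lemma~\ref{lem:ends} and the case $j=1$ show that $P$ has one end.

\emph{Step 3.} For large $D$, we can therefore close a segment of $\gamma$ to a loop $\Gamma$ by a path outside $B_{4D}(\gamma(0))$. Let $\boN$ be a compact smooth domain lying between the $D$- and $(D+1)$-neighborhoods of $\Gamma$. The function $f=\operatorname{dist}(\gamma(-4D),\cdot)-4D$ is $1$-Lipschitz and $f(\gamma(t))=t$. So the set
\[
\boN\cap B_{3D-2}(\gamma(0))\cap\{|f|\le1\}
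\]
stays within distance $2D+3$ of $\gamma(0)$. The map $\boN\to\R/2\Z$ equal to $f$ on this set, and to $1$ elsewhere, is thus continuous. It has degree one on $\Gamma$. As $P$ is orientable, it defines a class in $H_{p-1}(\boN,\partial\boN;\Z)$ whose intersection number with $\Gamma$ is $\pm1$.

Let $w>0$ solve $-\theta_m\Delta w=U_mw$, and minimize the area with weight $w^{\theta_m}$ in this class. In the interior of $\boN$, the minimizer is supported on a smooth, two-sided, stable hypersurface. It meets $\Gamma$ at a point whose distance to $\partial\boN$ is at least $D$. Let $D\to\infty$ and take a pointed limit at these points, normalizing $w$ there. We obtain an extension with $h_{m+1}=0$ of a limit of the slicing. This contradicts the choice of $m$.
\end{proof}

\subsection{The mean curvature of the bubbles}

\begin{Prop}\label{prop:smallh}
Consider a slicing of length $m\le1$ with $\delta=0$, all $h_i=0$ and $P=\Sigma_m$ non-compact. Let $\theta=\theta_m$ and let $w>0$ solve $-\theta\Delta w=U_mw$. For every $h_0>0$ there is $\beta_0>0$ with the following property. If $|\nabla\rho|\le\beta_0$ and $|\nabla h|\le\beta_0(1+h^2)$, then $|h|\le h_0$ on the boundary of every corresponding $\mu$-bubble in $P$.
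\end{Prop}

\begin{proof}
Take $h_*$ from Proposition~\ref{prop:descent}(2) with $l=m+1$ and $\theta_l=\widehat\theta$. Let $h'=\min(h_*,h_0/2)$ and
\[
J(F)=\int_{\partial^*F}e^\phi-h'\int_Fe^\phi.
\]
We claim that there are $L$ and $\beta_0$ such that, for every $z\in P$ and every $\rho$ with $|\nabla\rho|\le\beta_0$, any minimizer of $J$ among the subsets of $B_L(z)$ contains $B_1(z)$.

If not, take counterexamples with $L\to\infty$ and $\beta_0\to0$, normalize the weights at $z$ and pass to a pointed limit. We get a slicing $P_\infty$, a function $w_\infty$ and a set $F_\infty$ which locally minimizes $J$ for the weight $w_\infty^\theta$. By the density estimates, $F_\infty\ne P_\infty$. A component of $\partial F_\infty$ would contradict Proposition~\ref{prop:descent}(2). So $F_\infty=\emptyset$, and $J\ge0$ on all bounded sets of $P_\infty$. The coarea formula, applied to $\psi^2w_\infty^{-\theta}$, gives
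\[
h'\int\psi^2\le\int\big(2|\psi||\nabla\psi|+\theta\psi^2|\nabla\log w_\infty|\big).
\]
Proposition~\ref{prop:gauss} gives $U_m\ge0$. So $-\Delta\log w_\infty\ge|\nabla\log w_\infty|^2$, and therefore $\int\psi^2|\nabla\log w_\infty|^2\le4\int|\nabla\psi|^2$. It follows that $-\Delta\ge(h'/(2+2\theta))^2$ on $P_\infty$. After increasing $\theta_m$ slightly, we obtain a slicing with $\delta>0$. This contradicts Proposition~\ref{prop:descent}(1) and proves the claim.

Let $\Omega$ be a $\mu$-bubble and suppose that $h(z)>h_0$ for some $z\in\partial\Omega$. Set $h=+\infty$ on $\{v\le0\}$ and $h=-\infty$ on $\{v\ge\Lambda\}$. Then $\arctan h$ is $\beta_0$-Lipschitz, so $h>h'$ on $B_{2L}(z)$ if $\beta_0$ is small. Let $F$ be a minimizer as in the claim. The submodularity of the perimeter and $J(F)\le J(F\cap\Omega)$ give
\[
0\le\boA(\Omega\cup F)-\boA(\Omega)\le\int_{F\setminus\Omega}(h'-h)e^\phi.
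\]
Hence $B_1(z)\subset F\subset\Omega$ up to a null set, a contradiction. If $h(z)<-h_0$, the competitor $\Omega\setminus F$ gives a contradiction in the same way.
\end{proof}

\subsection{Proof of Theorem~\ref{th:bubble}}

\emph{The bubble.} Assume $x(o)=0$. Let $d$ be the distance to $o$ in $M$. By bounded geometry, there is a smooth function $\tilde d$ with $d\le\tilde d\le d+1$, $|\nabla\tilde d|\le2$ and $\nabla\tilde d$ tame. For a small $\beta\in(0,1)$ to be chosen, set
\[
r=\sqrt{R^2+|x|^2},\quad\ell=\log r,\quad v=\beta\log\frac{R+\tilde d}{3R},\quad h=\frac{\chi(v)}r,\quad\sigma^2=h^2+\frac1{r^2}.
\]
Since $R\le r\le R+\tilde d$, we have $|\nabla v|\le2\beta/r$. So
\begin{equation}\label{eq:gradh}
|\nabla h+h\nabla\ell|\le2\beta r^{-1/2}\sigma^{3/2}\le2\beta\sigma^2.
\end{equation}
Let $w>0$ solve $-a\Delta w=U_0w$ and take $\rho=-\frac32\ell$. This power of $r$ plays the role of the Gulliver--Lawson conformal factor \cite{GuLa} used in \cite{ChLiA,ChLiMiSt,Maz}. Let $\Omega$ be a $\mu$-bubble and $\Sigma=\partial\Omega$. Then $B_R(o)\subset\Omega$, and $r\le4e^{\Lambda/\beta}R$ on $\Sigma$. We have $|\nabla\rho|\le\frac3{2R}$ and, by \eqref{eq:gradh}, $|\nabla h|\le CR^{-1/2}(1+h^2)$. So Proposition~\ref{prop:smallh} gives
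\begin{equation}\label{eq:sigma}
\sup_\Sigma\sigma\longrightarrow0\quad\text{as }R\to\infty.
\end{equation}

\emph{The potential.} Put $n=k-2\in\{2,3\}$ and
\[
s=\partial_\nu\ell,\qquad t=\partial_\eta\ell,\qquad q=|\nabla^\Sigma\ell|,\qquad\bar h=h+\tfrac32t,
\]
so that $s^2+t^2+q^2\le r^{-2}$. From $\nabla_X^2\ell=r^{-2}(\mathrm{Id}-\pi)-2\,d\ell\otimes d\ell$ we get
\begin{align*}
\nabla_M^2\ell(\eta,\eta)&=r^{-2}(1-|\pi\eta|^2)-2t^2-sA(\eta,\eta),\\
\Delta_\Sigma\ell&=r^{-2}(n+|\pi\nu|^2+|\pi\eta|^2)-2q^2+sA(\eta,\eta)-tH.
\end{align*}
Let $\boP$ be the right-hand side of \eqref{eq:second}. Then $-\widehat a\Delta\ge\boP$, with $\widehat a<\frac43$. By Proposition~\ref{prop:gauss} with $m=j=1$, and by \eqref{eq:gradh},
\begin{equation}\label{eq:P}
\boP+\ric_\Sigma(e,e)\ge\Big(\frac\kappa4-C\sigma^2\Big)\omega^2+\Psi-2\beta\sigma^2,
\end{equation}
where
\begin{align*}
\Psi={}&Q(A)+G_2(A)+|B|^2+G_1(B)+T_a(H,\bar h)-th+\tfrac32\big(r^{-2}-2t^2-sA(\eta,\eta)\big)\\
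&+\tfrac32\big(1-\tfrac12\widehat a\big)\big(nr^{-2}-2q^2+sA(\eta,\eta)-tH\big)-\tfrac9{16}\widehat a\,q^2.
\end{align*}
We regard $\Psi$ as a quadratic form in $\bB=(A,B)$ and $(h,1/r)$. Its coefficients depend on the frame and on the point $(rs,rt,rq)$ of the closed unit ball. It is positive definite in $\bB$.

\emph{The constrained minimum.} Suppose $\omega=0$ and $\tr_NA=\tr_NB=0$. By \eqref{eq:base}, $\Psi\ge\Psi_\eps^\circ$, where $\Psi_\eps^\circ$ is obtained by replacing $A$, $B$ and $Q(A)$ with $A^\circ$, $B^\circ$ and $(1-\eps)|A^\circ|^2$. Here $A^\circ$ is traceless of size $n+1\le4$, and $B^\circ$ has size $n$ and trace $H$. At $\eps=0$ we have $a=1$ and $\widehat a=\frac43$, and
\begin{align*}
\Psi_0^\circ={}&\Big[|A^\circ|^2+G_2(A^\circ)-sA^\circ_{11}\Big]+\Big[|B^\circ|^2+G_1(B^\circ)-\big(\bar h+\tfrac t2\big)H+\bar h^2-t\bar h\Big]\\
&+\frac{n+3}{2r^2}-\frac32t^2-\frac74q^2.
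\end{align*}
Since $A^\circ$ is traceless of size at most $4$, we have $|A^\circ|^2+G_2(A^\circ)\ge\frac12(A^\circ_{11})^2+\frac12(A^\circ_{22})^2$. So the first bracket is at least $-\frac12s^2$. By \eqref{eq:blocks}, $|B^\circ|^2+G_1(B^\circ)$ is at least $\frac34H^2$ if $n=2$ and at least $\frac12H^2$ if $n=3$. Minimizing in $H$, we find that the second bracket is at least
\[
\tfrac23(\bar h-t)^2-\tfrac34t^2\quad(n=2),\qquad\tfrac12\big(\bar h-\tfrac32t\big)^2-\tfrac54t^2\quad(n=3).
\]
In both cases,
\[
\Psi_0^\circ\ge\frac{2n+6}{4r^2}-\frac12s^2-\frac{2n+5}4t^2-\frac74q^2\ge\frac1{4r^2}.
\]
When $1/r=0$, these estimates and Lemma~\ref{lem:algebra} show that $\Psi_0^\circ$ is positive definite in $(A^\circ,B^\circ,h)$. So $\Psi_0^\circ$ is positive definite in $(A^\circ,B^\circ,h,1/r)$. By compactness, so is $\Psi_\eps^\circ$ for small $\eps$. This is the last condition on $\eps$.

\emph{The correction.} The terms of $\Psi$ that are linear in $\bB$ have coefficients linear in $(s,t,h)$. So Remark~\ref{rmk:lagrange} provides two linear combinations $\lambda_0,\lambda_1$ of $s,t,h$, with constant coefficients, such that in every frame
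\[
\Psi+\lambda_0\tr_NA+\lambda_1\tr_NB\ge c(|\bB|^2+\sigma^2)-C\omega^2\sigma^2.
\]
They are smooth functions on $\Sigma$, independent of $e$, with $|\lambda_i|\le C\sigma$ and $|\nabla\lambda_i|\le C\sigma(\sigma+|\bB|)$. Apply \eqref{eq:addW} with $\theta'=\frac43$ and $W=\lambda_0(\pi\nu)^\top+\lambda_1(\pi\eta)^\top$. We get a smooth function $\boP'$ with $-\frac43\Delta\ge\boP'$. By \eqref{eq:W}, \eqref{eq:P} and Young's inequality,
\[
\boP'+\ric_\Sigma(e,e)\ge\Big(\frac\kappa4-C\sigma^2\Big)\omega^2+\Big(\frac c2-2\beta\Big)\sigma^2,
\]
with $c$ and $C$ independent of $\beta$ and $R$. Fix $\beta\le c/8$. By \eqref{eq:sigma}, the first term is nonnegative for large $R$. So $\boP'+\ric_\Sigma\ge c'R^{-2}$ with $c'>0$ independent of $R$. Theorem~\ref{th:AX} with $p=5$ bounds the volume of each component of $\Sigma$ by $CR^5$.\qed

\section{Stable Bernstein problem}\label{sec:proof}

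For $k\le3$, the following rigidity statement replaces Theorem~\ref{th:bubble}.

\begin{Prop}\label{prop:wall}
Assume $k\le3$. In a slicing of length $1$ with $\delta=h_1=0$, both $Z$ and $A$ vanish along $\Sigma_1$.
\end{Prop}

\begin{proof}
Proposition~\ref{prop:gauss} gives $U_1\ge c(\tau+|A|^2)$ and $U_1+\ric_{\Sigma_1}\ge0$. So it suffices to show $U_1\equiv0$. If $\Sigma_1$ is compact, we use the test function $1$. Otherwise, let $w>0$ solve $-\theta_1\Delta w=U_1w$. We lift $w$ to the universal cover $P$ of $\Sigma_1$, which again defines a slicing.

Let $\tilde d$ be a smoothed distance to a point $o\in P$, as above. Consider a $\mu$-bubble in $P$ for $\rho=0$, $v=\beta(\tilde d-R-2)$ and $h=\chi(v)$. It contains $B_R(o)$. On its boundary $S$, Proposition~\ref{prop:second} gives $-\widehat\theta_1\Delta\ge U_2+\partial_\eta h$, where $U_2$ is defined by \eqref{eq:Um} with $h_2=h$. Apply Proposition~\ref{prop:gauss} with $m=2$ and $j=1$. Since $\omega^2$ involves four orthonormal vectors, $\omega^2\ge4-k\ge1$. Thus
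\[
U_2+\partial_\eta h+\ric_S\ge\frac\kappa4-Ch^2-2\beta(1+h^2).
\]
By Proposition~\ref{prop:smallh}, this is at least $\kappa/8$ for a small $\beta$ independent of $R$. We have $\dim S=4$ and $\widehat\theta_1<\frac32$. So Theorem~\ref{th:AX} bounds the volume of each component of $S$ independently of $R$.

The tame vector field $Y=-\theta_1\nabla\log w$ satisfies $\Div Y=U_1+|Y|^2/\theta_1$. Since $\theta_1<\frac43$, Lemma~\ref{lem:ends} applies to $P$ and to the component of the bubble containing $o$. It gives
\[
\int_{B_R(o)}\Big(U_1+\frac{|Y|^2}{\theta_1}\Big)\le C\sup_{P\setminus B_R(o)}|Y|.
\]
So $Y\in L^2$. Being tame, $Y$ then tends to $0$ at infinity. The same inequality now gives $U_1\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:product}]
By Lemma~\ref{lem:split}, it suffices to prove $\tau\equiv0$.

Assume first that $k\in\{4,5\}$. Let $d$ be the distance to a point $o$, and let $Y=e^{-\sqrt\kappa d}\,\Xi$. By \eqref{eq:Xi},
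\[
\Div Y\ge\tfrac12e^{-\sqrt\kappa d}(\kappa\tau+E^2)\ge\tfrac12|Y|^2.
\]
Lemma~\ref{lem:ends} applies to $M$ with $\theta=1$ and $U=V$. Use it on the component containing $o$ of the domain given by Theorem~\ref{th:bubble}. Since $\Xi$ is bounded,
\[
\frac\kappa2\int_{B_R(o)}e^{-\sqrt\kappa d}\,\tau\le CR^5e^{-\sqrt\kappa R}.
\]
Letting $R\to\infty$ gives $\tau\equiv0$.

Assume now that $k\le3$ and $V\not\equiv0$. Choose $o$ in the unbounded $D$-connected subset of $\{V\ge v_0\}$ given by Lemma~\ref{lem:coarse}. Let $w>0$ solve $-a\Delta w=U_0w$. Let $\Omega_R$ be a $\mu$-bubble in $M$ for $\rho=0$, $v=(\tilde d-R)/R$ and $h=\chi(v)$. It is bounded and contains $o$. So there is a point $z_R$ within distance $D$ of $\partial\Omega_R$ with $V(z_R)\ge v_0$.

By Proposition~\ref{prop:smallh}, $\sup_{\partial\Omega_R}|h|\to0$. Hence $h\to0$ smoothly on balls of fixed radius centered at $z_R$. Take a pointed limit at $z_R$. We get a complete two-sided stable minimal hypersurface $\Sigma_0$ with $V\not\equiv0$. A component $\Sigma_1$ of the limit of $\partial\Omega_R$ extends it to a slicing with $\delta=h_1=0$. By Proposition~\ref{prop:wall}, $Z$ and $\nabla Z=\pi A$ vanish along $\Sigma_1$. Lemma~\ref{lem:split} gives $V\equiv0$ on $\Sigma_0$, a contradiction. So $V\equiv0$ on $M$, and therefore $\tau\equiv0$.
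\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may lift the immersion and assume that $X$ is simply connected. By the splitting theorem \cite{ChGr}, $X=N\times\R^k$ with $N$ compact, simply connected and homogeneous. If $N$ is a point, the result is that of \cite{HoLiWa}. Otherwise it follows from Theorem~\ref{th:product} and the known fact that $\ric_N>0$, whose proof we recall.

Suppose $\ric_N(\xi,\xi)=0$. Every plane containing $\xi$ has zero curvature, so $\xi$ lies in the kernel of each nonnegative operator $R(\cdot,f)f$. Polarization and the first Bianchi identity give $R(\xi,\cdot)=0$. So $\ker\ric_N$ is the nullity distribution. It has constant rank by homogeneity, and it is autoparallel by the second Bianchi identity. Along a geodesic tangent to it, a Killing field $Y$ is bounded and satisfies $Y''=0$. Hence $\nabla_\xi Y=0$. For a section $\xi$ of the distribution, $\nabla_Y\xi=[Y,\xi]$ is then again a section. Killing fields span $TN$, so the distribution is parallel and defines a flat de Rham factor. Since $N$ is compact and simply connected, this factor is trivial.
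\end{proof}

\end{document}
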